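# The second variation of the Green's function by Harnack's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wolpert gave a second-order expansion for the double pole Green's function of a compact Riemann surface when a disc is cut out and reglued. We give a short proof that uses neither Schiffer's exact variational formula nor any a priori bound on the deformed surface. We write down the approximate answer, check by Taylor's theorem that it nearly glues, and conclude by Harnack's inequality. The printed expansion needs two corrections: one coefficient is doubled, and a Bergman kernel term is missing. We prove the corrected expansion under the original hypotheses and show that the corrections are necessary. The same argument gives expansions to all orders and the second variation of the period matrix.

## 1. Introduction

### Setting

Let $R$ be a compact Riemann surface. Let $d\Omega_{xy}=\Omega'_{xy}(t)\,dt$ be the differential of the third kind with residue $-1$ at $x$, residue $+1$ at $y$, and purely imaginary periods. Put $d\Omega_{xx}=0$. The double pole Green's function is
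$$V(p,p_0;q,q_0)=\operatorname{Re}\{\Omega_{qq_0}(p)-\Omega_{qq_0}(p_0)\}.$$

We use only the classical facts that $V$ exists, is smooth away from its poles, and is symmetric in the pairs $(p,p_0)$ and $(q,q_0)$ [SS, Ch. 4]. Thus $\Omega'_{xy}(t)=2\partial_tV(t,t_0;x,y)$ is smooth in $(t,x,y)$ for $t\ne x,y$, and is harmonic in $x$. Its derivatives
$$\Lambda(x,t)=-\frac1\pi\,\partial_x\,\Omega'_{xy}(t),\qquad K(x,t)=-\frac1\pi\,\partial_x\,\overline{\Omega'_{xy}(t)}\tag{1}$$
do not depend on $y$. They are the Abelian (or Schiffer) kernel and the Bergman kernel.

Let $U_0\subset R$ be an open disc, identified with a plane domain by a coordinate $z$, and put $R_0=R\setminus U_0$. Let $\gamma\subset U_0$ be a piecewise smooth Jordan curve. Let $r$ be holomorphic on a fixed neighbourhood of $\gamma$, with $\rho=\sup|r|$ small.

The surface $R^*$ is obtained by gluing the exterior of $\gamma$ to the interior of $f(\gamma)$ by the map $f(z)=z+r(z)$. A star marks objects on $R^*$. Fix a nearby curve $\tilde\gamma$ parallel to $\gamma$ and inside it. All contours are oriented counterclockwise.

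### The theorem

For functions $a,b$ holomorphic on $U_0$, put
$$Q(a,b)=\int_\gamma\Big(r\,ab+\frac{r^2}{2}\,ab'\Big)dt+\frac i2\int_{\tilde\gamma}\!\int_\gamma r(s)a(s)\,\Lambda(s,t)\,r(t)b(t)\,dt\,ds,$$
$$H(a,b)=-\frac i2\int_{\tilde\gamma}\!\int_\gamma r(s)a(s)\,K(s,t)\,\overline{r(t)b(t)}\;d\bar t\,ds.$$
In the double integrals, $s\in\tilde\gamma$ and $t\in\gamma$.

**Theorem 1.** *Let $a=\Omega'_{pp_0}$ and $b=\Omega'_{qq_0}$. Uniformly for small $r$ and for $p,p_0,q,q_0\in R_0$,*
$$V^*(p,p_0;q,q_0)-V(p,p_0;q,q_0)=\operatorname{Re}\frac{Q(a,b)+H(a,b)}{2\pi i}+O(\rho^3).\tag{2}$$
*In particular, if $r=\epsilon r_1+\frac{\epsilon^2}{2}r_2+O(|\epsilon|^3)$ with $\epsilon$ real or complex, then*
$$\begin{aligned}V^*-V=\operatorname{Re}\frac1{2\pi i}\bigg\{&\epsilon\int_\gamma r_1ab\,dt+\frac{\epsilon^2}2\int_\gamma\big(r_2ab+r_1^2ab'\big)dt\\&+\frac{\epsilon^2}{2}\,i\int_{\tilde\gamma}\!\int_\gamma (r_1a)(s)\,\Lambda(s,t)\,(r_1b)(t)\,dt\,ds\\&-\frac{|\epsilon|^2}{2}\,i\int_{\tilde\gamma}\!\int_\gamma (r_1a)(s)\,K(s,t)\,\overline{(r_1b)(t)}\;d\bar t\,ds\bigg\}+O(|\epsilon|^3).\end{aligned}\tag{3}$$

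The singularities of $V^*$ and $V$ cancel, so the four points may coincide.

Formula (3) is the main theorem of Wolpert [W, Theorem 3] with two corrections. The printed formula has $2i$ in place of $i$ in the second line, and it omits the third line. In that form it is false on every surface of positive genus, as Section 3 shows. All references to [W] are to the arXiv text; I have not compared the journal version.

### Previous work

The first-order term is due to Schiffer [SS, §7.8]. Its counterpart for periods is Rauch's formula [Ra]. The only derivation of the second-order expansion that I know is Wolpert's, which follows Schiffer. It has four ingredients:

1. Schiffer's exact formula for $V^*-V$ as a boundary integral, quoted from [SS, Theorem 7.5.1].
2. A Taylor expansion in that integral, which still contains the unknown differential $d\Omega^*$.
3. A bound for $d\Omega^*$ near $\gamma$, uniform in $\epsilon$. This is needed for the remainders and is not proved in [W].
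4. Differentiation of the resulting expansion, and its substitution into itself to eliminate $d\Omega^*$.

Higher-order expansions are also known for other deformations. Liu, Zhao and Rao [LZR] use Beltrami differentials and Hodge theory. Yamada [Y] treats the plumbing of one node. Grushevsky, Krichever and Norton [GKN], and Hu and Norton [HN], treat general plumbing. They solve a jump problem by an infinite series of Cauchy integrals and prove that the series converges.

### What is new

The proof below keeps a Taylor expansion and removes ingredients 1, 3 and 4. It involves no integral equation, infinite series or quasiconformal map. It does not assume that $V^*$ is continuous, or even bounded, as a function of $r$. Every integral in it is an integral of known functions on the fixed surface $R$. The only analysis on $R^*$ is the minimum principle in a disc.

The tools are classical. Correcting a mismatch with the Cauchy kernel of the undeformed surface is the idea used in [GKN, HN]. For $\partial V$ as a Cauchy kernel, see [ScSt]. The lemma below is a form of the estimate behind Schwarz's alternating method and Sario's $q$-lemma [Sa, RS]. The new observation is that this estimate turns a finite formal calculation into a proof. The corrections to [W] also appear to be new.

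Section 2 contains the entire proof of Theorem 1. Sections 3 and 4 are supplements.

## 2. Proof of Theorem 1

Choose an open annulus $N$ with core curves $\gamma$ and $\tilde\gamma$, relatively compact in both $U_0$ and the domain of $r$. Put
$$D=N\cup\operatorname{int}\gamma,\qquad E=N\cup\operatorname{ext}\gamma .$$
Then $D$ is a disc, $R=D\cup E$, and $D\cap E=N$.

For small $\rho$ the map $f$ is injective on $N$, so $E$ is also an open subset of $R^*$. In $R^*$ the curve $\gamma$ bounds a closed disc $\Delta^*$ containing $\tilde\gamma$. By construction, $\Delta^*$ has a coordinate $w$ with values in $D$, and $w=z+r(z)$ on $\Delta^*\cap N$.

### Step 1. A small mismatch causes a small error

**Lemma.** *Let $v$ be harmonic on $E$ and $h$ harmonic on $\Delta^*$, both real, with $|v-h|\le\delta$ on $\gamma\cup\tilde\gamma$. Then $|v(x)-v(y)|\le C\delta$ for all $x,y$ outside $\gamma$. The constant $C$ depends only on $R$, $\gamma$ and $\tilde\gamma$.*

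*Proof.* Let $m=\min_{\tilde\gamma}v$. By the minimum principle, $v-m\ge0$ on the connected open set $\operatorname{ext}\tilde\gamma$. By the minimum principle on $\Delta^*$,
$$\min_\gamma v\le\min_\gamma h+\delta\le\min_{\tilde\gamma}h+\delta\le m+2\delta .$$
So $v-m\le2\delta$ at some point of $\gamma$. Harnack's inequality in $\operatorname{ext}\tilde\gamma$ gives $0\le v-m\le C\delta$ on the compact set $\gamma\cup\operatorname{ext}\gamma$. ∎

### Step 2. Laurent decomposition on $R$

For $\varphi$ holomorphic on $N$ and a core curve $c$ of $N$, the function
$$x\longmapsto\operatorname{Re}\frac1{2\pi i}\int_c\varphi\,d\Omega_{xp_0}$$
is harmonic off $c$. Choosing $c$ with $x$ outside it defines a harmonic function $J_E\varphi$ on $E$, which vanishes at $p_0$. Choosing $c$ with $x$ inside it defines a harmonic function on the disc $D$. Write the latter as $\operatorname{Re}P\varphi$, with $P\varphi$ holomorphic on $D$.

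Since $d\Omega_{xp_0}$ has residue $-1$ at $x$, the residue theorem gives
$$J_E\varphi=\operatorname{Re}(P\varphi+\varphi)\quad\text{on }N.\tag{4}$$
Applying $2\partial_x$ to the integral and using (1), we get, for $x$ inside $c$,
$$(P\varphi)'(x)=\frac i2\int_c\Lambda(x,t)\varphi(t)\,dt-\frac i2\int_cK(x,t)\overline{\varphi(t)}\;d\bar t.\tag{5}$$

### Step 3. The approximate solution

Let $u=\operatorname{Re}\Omega_{qq_0}$ and $u^*=\operatorname{Re}\Omega^*_{qq_0}$. Let $F_0$ be a branch of $\Omega_{qq_0}$ on $D$, so that $F_0'=b$. Define
$$\varphi_1=rF_0',\qquad F_1=P\varphi_1,\qquad \varphi_2=\tfrac12r^2F_0''+rF_1',\qquad F_2=P\varphi_2,$$
and put $F=F_0+F_1+F_2$ and $\varphi=\varphi_1+\varphi_2$.

By (5) and Cauchy's estimates, each derivative $F_k',F_k'',\dots$ is $O(\rho^k)$ on compact subsets of $D$. These bounds are uniform in the four points, because $R_0$ is compact and disjoint from $\overline D$. Expand $F_0,F_1,F_2$ by Taylor's theorem to orders $2,1,0$ respectively, and add. This gives
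$$F(z+r(z))=F(z)+\varphi(z)+O(\rho^3)\quad\text{on }\gamma\cup\tilde\gamma.\tag{6}$$

Now set
$$v=u^*-u-J_E\varphi\quad\text{on }E,\qquad h=u^*-\operatorname{Re}F(w)\quad\text{on }\Delta^*.$$
Both functions are harmonic, since the poles of $u^*$ lie outside $\Delta^*$ and cancel those of $u$. By (4), we have $u+J_E\varphi=\operatorname{Re}(F+\varphi)$ on $N$. The unknown function $u^*$ drops out of $v-h$, and (6) gives
$$v-h=\operatorname{Re}\{F(z+r)-F-\varphi\}=O(\rho^3)\quad\text{on }\gamma\cup\tilde\gamma.$$

By the Lemma, $v(p)-v(p_0)=O(\rho^3)$. That is,
$$V^*-V=J_E\varphi(p)+O(\rho^3)=\operatorname{Re}\frac1{2\pi i}\int_{\tilde\gamma}\big(rb+\tfrac12r^2b'+rF_1'\big)\,a\,ds+O(\rho^3).$$
Here $F_1'=(P(rb))'$ is given by (5) with $c=\gamma$, so the last integral is exactly $Q(a,b)+H(a,b)$. This proves (2). Substituting the expansion of $r$ gives (3). ∎

## 3. The corrections are necessary

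Let $z=0$ lie inside $\tilde\gamma$, and write $\Lambda(0,t)=\frac1{\pi t^2}+\lambda+O(t)$. Take
$$r=\epsilon\,\frac{c_1}{z}+\frac{\epsilon^2}2\,\frac{c_2}{z^m}+O(|\epsilon|^3).$$
In the following formulas, $a$, $b$ and their derivatives are evaluated at $0$.

Taking residues, first in $s$ and then in $t$, shows that the double integral contributes $-\epsilon^2c_1^2(\frac12ab''+\pi\lambda ab)$ to $Q/2\pi i$ at second order. The term $\frac12r^2ab'$ contributes $\frac12\epsilon^2c_1^2(a'b'+ab'')$. Hence, up to $O(|\epsilon|^3)$,
$$\frac{Q(a,b)}{2\pi i}=\epsilon c_1ab+\epsilon^2c_1^2\Big(\frac{a'b'}2-\pi\lambda ab\Big)+\frac{\epsilon^2c_2}{2}\,\frac{(ab)^{(m-1)}}{(m-1)!},\tag{7}$$
$$\frac{H(a,b)}{2\pi i}=-\pi|\epsilon c_1|^2K(0,0)\,a\bar b.\tag{8}$$

**The missing term.** Classically $K(x,t)=\sum_j\phi_j(x)\overline{\phi_j(t)}$, where the $\phi_j$ are a basis of holomorphic differentials orthonormal for $\frac i2\int\phi\wedge\bar\psi$ [SS, Ch. 4]. In positive genus the $\phi_j$ have no common zero, so $K(0,0)>0$.

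Add the variations of $V$ for $r=\epsilon/z$ and $r=i\epsilon/z$, with $\epsilon$ real. In the printed formula the second-order terms cancel. By Theorem 1, (7) and (8), their true sum is
$$-2\pi\epsilon^2K(0,0)\operatorname{Re}\big(a(0)\overline{b(0)}\big).$$
Since $\partial_p\,a(0)=-\pi\Lambda(p,0)\not\equiv0$, we can choose $p,p_0$ with $a(0)\neq0$. The sum is then nonzero for $(q,q_0)$ near $(p,p_0)$. So the printed formula fails on every surface of positive genus.

The term is lost in [W] when a real part is differentiated with respect to $q$. The differential $d\Omega_{qq_0}$ is harmonic in $q$ but not holomorphic, so both kernels in (1) appear.

**The coefficient.** This can be checked independently of Theorem 1. Take $R=\widehat{\mathbb C}$, $\gamma$ the unit circle, and $r=\epsilon/z$. Then $f$ extends conformally to the exterior of $\gamma$ and identifies $R^*$ with the sphere. From the cross-ratio formula for $V$ and the identity $f(p)-f(q)=(p-q)(1-\epsilon/(pq))$, we get
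$$\begin{aligned}V^*-V&=\operatorname{Re}\sum_{n\ge1}\frac{\epsilon^n}{n}\,(p^{-n}-p_0^{-n})(q^{-n}-q_0^{-n})\\&=\operatorname{Re}\Big\{\epsilon ab+\frac{\epsilon^2}2a'b'\Big\}+O(|\epsilon|^3).\end{aligned}$$
This agrees with (7), since here $\lambda=K=0$. The coefficient $2i$ would add a spurious term $-\frac12\operatorname{Re}(\epsilon^2ab'')$.

## 4. All orders, and period matrices

### All orders

Let $\theta$ and $\theta^*$ be meromorphic differentials on $R$ and $R^*$ with all poles in $R_0$. Assume that $\theta^*-\theta$ is holomorphic on $E$ and has purely imaginary periods. Let $F_0$ be a primitive of $\theta$ on $D$, and define
$$\varphi_k=\sum_{m=1}^k\frac{r^m}{m!}\,F_{k-m}^{(m)},\qquad F_k=P\varphi_k\qquad(k\ge1).\tag{9}$$

**Theorem 2.** *For every $n$, locally uniformly for $p$ outside $\gamma$,*
$$\operatorname{Re}\int_{p_0}^p(\theta^*-\theta)=\sum_{k=1}^nJ_E\varphi_k(p)+O(\rho^{n+1}),$$
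$$\theta^*(p)=\theta(p)+\frac i2\sum_{k=1}^n\Big(\int_\gamma\Lambda(p,t)\varphi_k(t)\,dt-\int_\gamma K(p,t)\overline{\varphi_k(t)}\;d\bar t\Big)+O(\rho^{n+1}).\tag{10}$$

*Proof.* Put $F=F_0+\dots+F_n$ and $\varphi=\varphi_1+\dots+\varphi_n$. By induction, the derivatives of $F_k$ are locally $O(\rho^k)$. Expanding each $F_k$ to order $n-k$ gives (6) with error $O(\rho^{n+1})$. Set
$$v=\operatorname{Re}\int(\theta^*-\theta)-J_E\varphi\quad\text{on }E,\qquad h=\operatorname{Re}\int\theta^*-\operatorname{Re}F(w)\quad\text{on }\Delta^*.$$
By (4), the constants of integration can be chosen so that $v-h=\operatorname{Re}\{F(z+r)-F-\varphi\}$ on the connected set $\Delta^*\cap N$.

The Lemma gives the first formula. Its remainder is harmonic in $p$, so the interior gradient estimate allows us to apply $2\partial_p$. This gives (10). ∎

For $\theta=d\Omega_{qq_0}$, this expands $V^*$ to all orders. For $\theta=i\omega_\nu$, defined next, it takes the place of [W, Proposition 7].

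### Period matrices

Let $R$ have genus $g\geq1$. Fix a canonical homology basis $A_1,B_1,\dots,A_g,B_g$ outside $\gamma$, also denoted $C_1,\dots,C_{2g}$. We identify a differential on $U_0$ with its coefficient in $z$. There are two period matrices in [W].

* Schiffer's holomorphic differentials $\omega_\mu$ are defined by $\int_{C_\mu}\phi=-\frac i2\int_R\phi\wedge\overline{\omega_\mu}$ for all holomorphic $\phi$. His Hermitian period matrix is $\Gamma_{\mu\nu}=\frac i2\int_R\omega_\mu\wedge\overline{\omega_\nu}=-\int_{C_\nu}\omega_\mu$.
* The normalized holomorphic differentials $\alpha_\nu$ satisfy $\int_{A_\mu}\alpha_\nu=\delta_{\mu\nu}$. The usual period matrix is $\Pi_{\mu\nu}=\int_{B_\mu}\alpha_\nu$.

We use the classical period relations on the fixed surface $R$:
$$\int_{C_\mu}\Lambda(x,t)\,dx=\omega_\mu(t),\qquad\int_{C_\mu}K(x,t)\,dx=-\overline{\omega_\mu(t)}.\tag{11}$$
The first is [SS, (4.3.1)]. The second follows from $K=\sum\phi_j\overline{\phi_j}$.

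Also let $\pi\Lambda_A(x,t)\,dx\,dt$ be the fundamental normalized bidifferential [F, Ch. II]. It is holomorphic off the diagonal, and $\pi\Lambda_A-(x-t)^{-2}$ is holomorphic near the diagonal. Its periods are
$$\int_{A_\mu}\Lambda_A(x,t)\,dx=0,\qquad\int_{B_\mu}\Lambda_A(x,t)\,dx=2i\,\alpha_\mu(t).\tag{12}$$
Write $Q_A$ for $Q$ with $\Lambda$ replaced by $\Lambda_A$.

**Corollary 3.**
$$\Gamma^*_{\mu\nu}-\Gamma_{\mu\nu}=\operatorname{Im}\{Q(\omega_\mu,\omega_\nu)-H(\omega_\mu,\omega_\nu)\}+O(\rho^3),\tag{13}$$
$$\Pi^*_{\mu\nu}-\Pi_{\mu\nu}=-Q_A(\alpha_\mu,\alpha_\nu)+O(\rho^3).\tag{14}$$

*Proof of (13).* The definition of $\omega_\nu$ gives $\int_{C_\nu}\sigma=\int_R\operatorname{Im}\omega_\nu\wedge\sigma$ for holomorphic $\sigma$. By conjugation this holds for all harmonic $\sigma$, so $\operatorname{Im}\omega_\nu$ is Poincaré dual to $C_\nu$. Its periods are therefore intersection numbers, which are the same on $R$ and $R^*$.

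It follows that $\Gamma^*-\Gamma$ is real and symmetric, and that Theorem 2 applies to $\theta=i\omega_\nu$ and $\theta^*=i\omega_\nu^*$. Integrate (10), with $n=2$, over $C_\mu$ and use (11). Up to $O(\rho^3)$,
$$-i(\Gamma^*_{\nu\mu}-\Gamma_{\nu\mu})=i\operatorname{Re}\int_\gamma(\varphi_1+\varphi_2)\,\omega_\mu=i\operatorname{Re}\{Q(\omega_\mu,i\omega_\nu)+H(\omega_\mu,i\omega_\nu)\}.$$
In the second argument, $Q$ is linear and $H$ is antilinear. This gives (13).

*Proof of (14).* As in Step 2, the integral $\big(\frac i2\int_c\Lambda_A(x,t)\varphi(t)\,dt\big)dx$ defines holomorphic differentials $T_E\varphi$ on $E$ and $T_D\varphi$ on $D$. The residue theorem gives $T_E\varphi=T_D\varphi+d\varphi$ on $N$.

Define $F$ and $\varphi$ as in Step 3, but with $dF_0=\alpha_\nu$ and $dF_k=T_D\varphi_k$. Then (6) still holds. The differential $\eta_\nu=\alpha_\nu+T_E\varphi$ is holomorphic on $E$ and equals $d(F+\varphi)$ on $N$. By (12),
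$$\int_{A_\mu}\eta_\nu=\delta_{\mu\nu},\qquad\int_{B_\mu}\eta_\nu=\Pi_{\mu\nu}-\int_\gamma\varphi\,\alpha_\mu=\Pi_{\mu\nu}-Q_A(\alpha_\mu,\alpha_\nu).$$

Let $\eta_\nu^*$ be the holomorphic differential on $R^*$ whose $2g$ periods have the same real parts as these. The cycles $C_\mu$ generate $H_1(E)$, so $v=\operatorname{Re}\int(\eta^*_\nu-\eta_\nu)$ is single-valued on $E$. Put $h=\operatorname{Re}\int\eta_\nu^*-\operatorname{Re}F(w)$ on $\Delta^*$.

With suitable constants of integration, $v-h=\operatorname{Re}\{F(z+r)-F-\varphi\}=O(\rho^3)$ on $\gamma\cup\tilde\gamma$. The Lemma and the gradient estimate give $\eta^*_\nu-\eta_\nu=O(\rho^3)$ along the cycles.

Thus the $\eta_\nu^*$ have $A$-period matrix $I+O(\rho^3)$ and $B$-period matrix $\Pi-\big(Q_A(\alpha_\mu,\alpha_\nu)\big)+O(\rho^3)$. The matrix $\Pi^*$ is the second times the inverse of the first, which proves (14). ∎

Corollaries 4 and 5 of [W] state that $\Gamma^*_{\mu\nu}-\Gamma_{\mu\nu}$ equals $\frac14Q(\omega_\mu,\omega_\nu)$ to second order. This cannot hold as printed, because the left side is real while the first-order term on the right is complex linear in $r$. Formula (13) is the corrected statement.

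Formula (14) shows that Wolpert's expression, multiplied by $-4$ and formed with the $A$-normalized kernel and differentials, is the correct expansion of $\Pi^*-\Pi$. For the rational cocycles of [W, Corollary 5], both (13) and (14) are evaluated by (7) and (8). In (14) one takes $\lambda$ from $\Lambda_A$.
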